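# Sharp turnpike theorems for mean field games: arbitrary discount, optimal rates and general Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the stationary equilibria of second-order mean field games that have the local exponential turnpike property. For the quadratic Hamiltonian, on the torus and on the whole space, the positivity condition of Cirant and De Bernardi is necessary and sufficient, for every discount factor. We determine the two optimal rates and prove local uniqueness. For general Hamiltonians on the torus, possibly non-convex and non-separable, we give a necessary and sufficient condition on the linearized system, and show that static nondegeneracy cannot replace it. Finally, we prove a global turnpike theorem for minimizers of the undiscounted quadratic control problem, allowing several stationary states.

## 1. Introduction

We study, for large $T$, the system

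$$
\begin{cases}
-\partial_t u-\Delta u+\frac12|Du|^2+\delta u=f(x,m)&\text{on }(0,T)\times\Omega,\\
\partial_t m-\Delta m-\operatorname{div}(mDu)=0&\text{on }(0,T)\times\Omega,\\
m(0)=m_0,\qquad u(T)=u_T .
\end{cases}\tag{1.1}
$$

Here $\Omega$ is $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ or $\mathbb R^n$, $\delta\ge0$, and $f\in C^2$ has bounded derivatives $f_m,f_{mm}$. The data are locally of class $C^{2,\vartheta}$, and $m_0$ is a probability density.

System (1.1) describes the Nash equilibria of a mean field game [16]. With $F(x,m)=\int_0^mf(x,r)\,dr$, it is also the optimality system for

$$
\mathcal F(m,w)=\int_0^T\!\!\int_\Omega e^{-\delta t}\Big(\tfrac12m|w|^2+F(x,m)\Big)+e^{-\delta T}\!\int_\Omega u_T\,m(T),
$$

subject to $\partial_tm-\Delta m+\operatorname{div}(mw)=0$ and $m(0)=m_0$.

Fix a classical stationary solution $(\bar u,\bar m)$, with $\bar m$ a positive probability density. If $\delta=0$, the ergodic constant is absorbed into $f$. Our question is: *exactly when do nearby data produce solutions that stay exponentially close to $(\bar u,\bar m)$, and at which rates?*

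In optimal control, this turnpike behavior is explained by a dichotomy of the optimality system [17, 18, 19]. For mean field games it holds globally under monotonicity or mild non-monotonicity [3, 9]. Without monotonicity it can fail [4].

The closest earlier work is that of Cirant and De Bernardi [8], who introduced condition (S) below. Their Theorem 1.2 constructs a turnpike solution on $\mathbb T^n$ when $\delta<\sigma$, with rates $(\sigma\mp\delta)/(n+1)$, where their proof gives $\sigma=\eta/(32C_P)$. On $\mathbb R^n$ they obtain a priori estimates. They leave open large discounts, non-quadratic Hamiltonians, and global behavior in the presence of several stationary states.

Local energy estimates of this kind have since been obtained for two populations [10] and for a harvesting model [1]. Stability in particular models is studied in [5, 6, 12, 15]; in [15], the threshold and spectral gap at a uniform state are computed by Fourier series. Höfer [14] shows that limit points of discounted potential games are stationary.

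We now state the results. We assume:

**(A)** $D\bar m=-\bar mD\bar u$; the measure $\bar m\,dx$ satisfies a Poincaré inequality with constant $C_P$; and either $D\bar u$ is bounded or $\Delta\bar u$ is bounded above.

This is automatic on $\mathbb T^n$. The whole-space estimates of [8] use the boundedness of $D\bar u$, while the other alternative admits Gaussian states. By Lemma 7.1, (A) implies that $\bar m$ is bounded.

Write $\langle\varphi\rangle=\int\varphi\,\bar m$ and $\Pi\varphi=\varphi-\langle\varphi\rangle$. Let $\|\cdot\|_2$ be the norm of $L^2(\bar m)$, and let $X$ be the space normed by
$$\|\varphi\|_X=\|\varphi\|_2+\|\bar m\varphi\|_\infty .$$
Let $\mathcal H$ and $\mathcal V$ be the mean-zero subspaces of $L^2(\bar m)$ and $W^{1,2}(\bar m)$. The operator $L=-\Delta+D\bar u\cdot D$ is self-adjoint in $L^2(\bar m)$, and $L\ge1/C_P$ on $\mathcal H$. Put
$$V=\bar m f_m(x,\bar m),\qquad Q(z)=\big\langle|Dz|^2+(V+\delta)z^2\big\rangle .$$
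The positivity condition of [8] reads:

**(S)** There is $\eta>0$ such that $Q(z)\ge\eta\|Dz\|_2^2$ for all $z\in\mathcal V$.

It is equivalent to $\kappa>0$ (Lemma 1.4), where

$$
\kappa=\inf_{0\ne z\in\mathcal V}\frac{Q(z)}{\|L^{-1/2}z\|_2^2}.\qquad\text{Set}\quad
\sigma_1=\sqrt{\kappa+\tfrac{\delta^2}4}-\tfrac\delta2,\quad \sigma_2=\sqrt{\kappa+\tfrac{\delta^2}4}+\tfrac\delta2 .\tag{1.2}
$$

We write $v=u-\bar u$, $\mu=m-\bar m$ and $z=\mu/\bar m$. A *solution* is a classical solution for which each $m(t)$ is a probability density, $v$ is bounded, and $\sup_t\|z(t)\|_X<\infty$. The size of the data is
$$d=\|z_0\|_X+\|v_T\|_{W^{1,\infty}},\qquad z_0=m_0/\bar m-1,\quad v_T=u_T-\bar u .$$

The *turnpike property holds with rates $a_1,a_2>0$* if there are $C,\gamma,T_0>0$ such that, whenever $T\ge T_0$ and $d\le\gamma$, some solution satisfies

$$
\|z(t)\|_X\le Cd\,\big(e^{-a_1t}+e^{-a_2(T-t)}\big)\qquad\text{on }[0,T].\tag{1.3}
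$$

**Theorem 1.1.** *Let $\Omega=\mathbb T^n$ or $\mathbb R^n$, let $\delta\ge0$ be arbitrary, and assume (A).*

*(i) If (S) holds, there are $\gamma,\varepsilon,C>0$ with the following property. For every $T>0$ and all data with $d\le\gamma$, exactly one solution of (1.1) satisfies $\sup_t(\|z(t)\|_X+\operatorname{osc}v(t))\le\varepsilon$. For this solution,*
$$
\|z(t)\|_X+\|Dv(t)\|_2\le Cd\,\big(e^{-\sigma_1t}+e^{-\sigma_2(T-t)}\big).
$$
*On $\mathbb T^n$ the same bound holds for $\|Dv(t)\|_\infty$.*

*(ii) If the turnpike property holds with rates $a_1,a_2$, then (S) holds, $a_1\le\sigma_1$ and $a_2\le\sigma_2$.*

Next we consider, on $\mathbb T^n$, the general system

$$
\begin{cases}
-\partial_tu-\Delta u+H(x,Du,m)+\delta u=0,\\
\partial_tm-\Delta m-\operatorname{div}\big(mH_p(x,Du,m)\big)=0,
\end{cases}\tag{1.4}
$$

assuming only $H,H_p\in C^2$. Let $(\bar u,\bar m)$ be a classical stationary solution with $\bar m>0$. Let $E$ be the space of pairs $Y=(\mu,v)\in C^0\times C^1$ with $\int\mu=\int v=0$, normed by $\|Y\|=\|\mu\|_\infty+\|Dv\|_\infty$. For (1.4), the left side of (1.3) is replaced by $\|\mu(t)\|_\infty+\|Dv(t)\|_\infty$.

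The linearized system is

$$
\begin{cases}
-\partial_tv-\Delta v+H_p\cdot Dv+H_m\mu+\delta v=c(t),\\
\partial_t\mu-\Delta\mu-\operatorname{div}\big((H_p+\bar mH_{pm})\mu+\bar mH_{pp}Dv\big)=0 .
\end{cases}\tag{1.5}
$$

The coefficients are evaluated at $(x,D\bar u,\bar m)$, and $c(t)$ enforces $\int v=0$. Solutions are distributional and continuous with values in $E$. Let $\Sigma$ be the set of $s\in\mathbb C$ for which (1.5) has a nonzero complex solution $e^{st}Y_0$. We introduce the condition:

**(N)**
1. $\Sigma\cap i\mathbb R=\emptyset$.
2. The only bounded solution on $[0,\infty)$ with $\mu(0)=0$ is zero.
3. The only bounded solution on $(-\infty,0]$ with $v(0)=0$ is zero.

Let $\sigma_-$ and $\sigma_+$ be the distances from $i\mathbb R$ to the parts of $\Sigma$ in $\{\operatorname{Re}s<0\}$ and $\{\operatorname{Re}s>0\}$. They are positive by Lemma 5.1.

**Theorem 1.2.** *Consider (1.4) with any $\delta\ge0$.*

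*(i) If (N) holds, the turnpike property holds for all positive $a_1<\sigma_-$ and $a_2<\sigma_+$. The solution is unique among those with $\sup_t(\|\mu(t)\|_\infty+\|Dv(t)\|_\infty)\le\varepsilon$, where $\varepsilon>0$ is independent of $T$. All $T>0$ are allowed if, for every $T$, zero is the only solution of (1.5) with $\mu(0)=0$ and $v(T)=0$.*

*(ii) If the turnpike property holds with rates $a_1,a_2$, then (N) holds, $a_1\le\sigma_-$ and $a_2\le\sigma_+$.*

The last result returns to (1.1) and needs no smallness of the data. Let
$$\mathcal E(m)=\int F(x,m)+\frac{|Dm|^2}{2m}.$$

**Theorem 1.3.** *Let $\Omega=\mathbb T^n$, $\delta=0$, and let $f$ be bounded. Suppose that the global minimizers of $\mathcal E$ among probability densities are $\bar m_1,\dots,\bar m_N$, each the density of an ergodic solution satisfying (S). Let $\sigma_*$ be the smallest of the corresponding numbers $\sqrt\kappa$. Fix $m_0>0$ and a terminal cost, both independent of $T$.*

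*There is $C$, independent of $T$, such that the following holds for every solution for which $(m,-Du)$ minimizes $\mathcal F$. There are times $0=\tau_0<\dots<\tau_J=T$, with $J\le N$, and indices $i_1,\dots,i_J$ such that on $[\tau_{j-1},\tau_j]$*
$$
\|m(t)-\bar m_{i_j}\|_\infty+\|Du(t)+D\log\bar m_{i_j}\|_\infty\le C\big(e^{-\sigma_*(t-\tau_{j-1})}+e^{-\sigma_*(\tau_j-t)}\big).
$$

For $N=1$ this is a global exponential turnpike, however many other stationary states there are.

Section 2 contains the linear estimates. Sections 3 and 4 prove the two parts of Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3. A semigroup estimate is placed in the Appendix.

### 1.1. Discussion of the method

Let $S=L+\delta+\Pi V$ be the operator of the form $Q$. Linearizing (1.1) and eliminating $v$ gives
$$\ddot z-\delta\dot z=LSz .$$
By the symmetry observed in [8], $LS$ is self-adjoint for the norm $\|L^{-1/2}\cdot\|_2$, and the bottom of its spectrum is $\kappa$. The roots of $s^2-\delta s=\kappa$ are $-\sigma_1$ and $\sigma_2$. They have opposite signs exactly when $\kappa>0$, whatever the value of $\delta$.

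We turn this into an $L^2$ estimate by a Riccati-type diagonalization, in the spirit of [17, 18, 19], which is explicit here. The nonlinear problem is written in the Hopf–Cole variables of [13], suitably normalized. Its nonlinear terms then contain no derivatives and, after division by the sharp exponential weight, are integrable in time. This gives the endpoint rates, also on $\mathbb R^n$.

For general $H$, we write the system as a truncated convolution equation in time. Condition (N) is the analogue of the Gohberg–Feldman criterion for finite sections of Wiener–Hopf operators [11]. We prove what is needed directly.

### 1.2. The assumptions (S) and (N)

**Lemma 1.4.** *Under (A), the form $\psi\mapsto Q(L^{1/2}\psi)$ on $D(L)\cap\mathcal H$ defines a self-adjoint operator $\mathcal K$ on $\mathcal H$ whose spectrum has minimum $\kappa$. Condition (S) is equivalent to $\kappa>0$, and it implies $\kappa\ge\eta/C_P^2$.*

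*Proof.* Since $V$ is bounded and $\|z\|_2^2\le\|Dz\|_2\|L^{-1/2}z\|_2$, we have
$$\tfrac12\|Dz\|_2^2-C\|L^{-1/2}z\|_2^2\le Q(z)\le C\|Dz\|_2^2 .$$
So the form is closed and bounded below. If $\kappa>0$, then $\frac12\|Dz\|_2^2\le(1+C/\kappa)Q(z)$. The converse and the lower bound follow from $\|L^{-1/2}z\|_2\le C_P\|Dz\|_2$. ∎

The next criterion shows that no symmetry of the linearized system is needed. For $\delta=0$ and $H=\frac12|p|^2+b(x)\cdot p-f(x,m)$, with an arbitrary smooth drift $b$, it is exactly the inequality (S).

**Proposition 1.5.** *In (1.4), let $H=H_0(x,p)-f(x,m)$, and suppose that the matrix $A=D^2_{pp}H_0(x,D\bar u)$ satisfies $0<\lambda_0\le A\le\lambda_1$. Assume that, for some $\eta>0$ and all $z\in\mathcal V$,*
$$
\langle Vz^2\rangle+\frac1{\lambda_1}\big\langle|Dz|^2+\delta z^2\big\rangle-\frac{\delta^2C_P}{4\lambda_0}\langle z^2\rangle\ge\eta\|Dz\|_2^2 .
$$
*Then (N) holds, and Theorem 1.2(i) applies for all $T>0$.*

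*Proof.* We use the functional of [8] with a different coefficient. For a real solution of (1.5), set
$$\Phi=\langle zv\rangle+\lambda_1^{-1}\langle z^2\rangle,\qquad w=v+z/\lambda_1 .$$
The field $D\bar m+\bar mH_p$ is divergence free, so $\frac d{dt}\langle z^2\rangle=-2\langle|Dz|^2+ADv\cdot Dz\rangle$. Also $\frac d{dt}\langle zv\rangle=\langle\delta zv-Vz^2-ADv\cdot Dv\rangle$. Hence
$$
-\dot\Phi=\Big\langle Vz^2+ADw\cdot Dw+\tfrac2{\lambda_1}|Dz|^2-\tfrac1{\lambda_1^2}ADz\cdot Dz+\tfrac\delta{\lambda_1}z^2-\delta zw\Big\rangle .
$$
Using $\langle zw\rangle\le\sqrt{C_P}\|z\|_2\|Dw\|_2$ and the hypothesis,
$$
-\dot\Phi\ge\eta\|Dz\|_2^2+\lambda_0\Big(\|Dw\|_2-\tfrac{\delta\sqrt{C_P}}{2\lambda_0}\|z\|_2\Big)^2\ge c\big(\|Dz\|_2^2+\|Dv\|_2^2\big)\ge c'|\Phi| .
$$
It follows that $\Phi\ge0$ if the solution is bounded up to $+\infty$, or if $v=0$ at the right endpoint. Likewise $\Phi\le0$ if it is bounded down to $-\infty$, or if $\mu=0$ at the left endpoint. In every case to be checked, $\Phi\equiv0$, so the solution vanishes. ∎

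**Example 1.6 (static nondegeneracy does not suffice).** On $\mathbb T^1$ take $\delta=0$ and $H=\frac12p^2+bp+\lambda(m-1)$, with constants $b\neq0$ and $\lambda$. Then $(\bar u,\bar m)=(0,1)$ is stationary.

The static problem is to minimize $\int\frac12m(w+b)^2-\frac\lambda2(m-1)^2$ subject to $m''=(mw)'$. Optimizing over the constant $mw-m'$ leaves
$$
\int\Big(\frac{m'^2}{2m}-\frac\lambda2(m-1)^2\Big)+\frac{b^2}2\Big(1-\frac1{\int m^{-1}}\Big).
$$
Its second variation at $m=1$ is $\int\mu'^2+(b^2-\lambda)\mu^2$, which is coercive for $\lambda<4\pi^2+b^2$.

On the other hand, $\Sigma$ consists of the roots of $(s-ibk)^2=k^2(k^2-\lambda)$ with $k\in2\pi\mathbb Z\setminus\{0\}$. So for $4\pi^2\le\lambda<4\pi^2+b^2$, the state is a nondegenerate local minimizer of the static problem, yet the turnpike property fails by Theorem 1.2(ii). For $\lambda<4\pi^2$ it holds by Proposition 1.5.

### 1.3. Final remarks and open questions

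The converse statements concern estimate (1.3), whose constant is proportional to the size of the data. We do not exclude weaker, for instance algebraic, attraction when $\kappa=0$.

Theorem 1.2 uses the compactness of the torus and does not decide the endpoint rates. Its extension to $\mathbb R^n$ remains open. Theorem 1.3 concerns minimizers, and makes no claim about the other equilibria.

## 2. Linear turnpike estimates

In Sections 2–4 we assume (A). Constants $C$ may depend on $f$, $\bar u$ and $\delta$, but not on $T$. We write $P_t=e^{-tL}$, and norms of pairs are sums of norms.

For $Y=(\alpha,\beta)$ put $\ell(Y)=\delta\alpha+\frac12\Pi[V(\alpha+\beta)]$. This operator is bounded on $\mathcal H^2$ and for the $X$-norm. Consider

$$
\begin{cases}
-\partial_t\alpha+L\alpha+\ell(Y)=h_1,\\
\ \ \,\partial_t\beta+L\beta+\ell(Y)=h_2,\\
\alpha(0)+\beta(0)=\chi,\qquad\alpha(T)=\alpha_T .
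\end{cases}\tag{2.1}
$$

Solutions are taken in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$, or equivalently in the sense of Duhamel's formula. In the variables $z=\alpha+\beta$ and $w=\beta-\alpha$, the equations read

$$
\dot z=-Lw+h_2-h_1,\qquad\dot w=\delta w-Sz+h_1+h_2 .\tag{2.2}
$$

Under (S), let $g(t)=\min\{e^{-\sigma_1t},e^{\sigma_2t}\}$ for $t\in\mathbb R$. Then

$$
g(t)g(s)\le g(t+s),\qquad g(t+s)\le e^{\sigma_2|s|}g(t).\tag{2.3}
$$

**Proposition 2.1.** *Assume (S). Let $\chi,\alpha_T\in X\cap\mathcal H$, and let $h=(h_1,h_2)$ be a measurable $\mathcal H^2$-valued function that is bounded in $X$. Then (2.1) has a unique solution, and $\|Y(t)\|_X\le C\omega(t)$, where*
$$
\omega(t)=g(t)\|\chi\|_X+g(t-T)\|\alpha_T\|_X+\int_0^Tg(t-s)\|h(s)\|_X\,ds .
$$

*Proof.* **Step 1: diagonalization.** Let $R=(\mathcal K+\delta^2/4)^{1/2}$. By (S), $R$ and $L$ have the same domain in $\mathcal H$, and $\|R\psi\|_2\asymp\|L\psi\|_2$.

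The Heinz inequality states that, for positive self-adjoint operators, $\|B\psi\|\le\|A\psi\|$ on $D(A)$ implies $\|B^{1/2}\psi\|\le\|A^{1/2}\psi\|$ on $D(A^{1/2})$. Hence $D(R^{1/2})=\mathcal V$, and $U=R^{1/2}L^{-1/2}$ is an isomorphism of $\mathcal H$.

The operator $U$ maps $\mathcal V$ onto $R^{1/2}D(R)=\mathcal V$. Its adjoint equals $L^{-1/2}R^{1/2}$ on $\mathcal V$, and also maps $\mathcal V$ onto $\mathcal V$. Both therefore extend to isomorphisms of $\mathcal V'$. Comparing quadratic forms gives, as operators from $\mathcal V$ to $\mathcal V'$,
$$ULU^*=R,\qquad S+\tfrac{\delta^2}4L^{-1}=U^*RU .$$

Define $p,q$ by
$$z=U^{-1}(p+q),\qquad w+\tfrac\delta2L^{-1}z=U^*(p-q).$$
Then (2.2) becomes
$$
\dot p=-(R-\tfrac\delta2)p+h_p,\qquad\dot q=(R+\tfrac\delta2)q+h_q,
$$
with $\|h_p\|_2+\|h_q\|_2\le C\|h\|_2$. The semigroups $E_1(t)=e^{-t(R-\delta/2)}$ and $E_2(t)=e^{-t(R+\delta/2)}$ satisfy $\|E_i(t)\|\le e^{-\sigma_it}$.

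**Step 2: boundary conditions.** Let $\Gamma=(U^*)^{-1}(I+\frac\delta2L^{-1})U^{-1}$. It is self-adjoint, with spectrum in a compact subset of $(0,\infty)$. Thus $\mathcal C=(I+\Gamma)^{-1}(I-\Gamma)$ has norm strictly less than $1$. Since $2\alpha=z-w$, the boundary conditions are

$$
p(0)+q(0)=U\chi,\qquad q(T)=\mathcal Cp(T)+2(I+\Gamma)^{-1}(U^*)^{-1}\alpha_T .\tag{2.4}
$$

Solve for $p$ forward and for $q$ backward. Then (2.4) takes the form
$$p(0)=-E_2(T)q(T)+\xi_0,\qquad q(T)=\mathcal CE_1(T)p(0)+\xi_T,$$
where
$$
\|\xi_0\|_2\le C\Big(\|\chi\|_2+\!\int_0^T\! g(-s)\|h\|_2\Big),\qquad\|\xi_T\|_2\le C\Big(\|\alpha_T\|_2+\!\int_0^T\! g(T-s)\|h\|_2\Big).
$$
Since $\|E_2(T)\mathcal CE_1(T)\|\le\|\mathcal C\|<1$, this system is uniquely solvable for every $T$, and
$$
\|p(0)\|_2\le C\big(\|\xi_0\|_2+g(-T)\|\xi_T\|_2\big),\qquad\|q(T)\|_2\le C\big(\|\xi_T\|_2+g(T)\|\xi_0\|_2\big).
$$
Finally,
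$$\|Y(t)\|_2\le C\Big(g(t)\|p(0)\|_2+g(t-T)\|q(T)\|_2+\int_0^Tg(t-s)\|h\|_2\,ds\Big).$$
By (2.3), the right side is at most $C\omega(t)$.

**Step 3: from $L^2$ to $X$.** We may assume $\omega>0$. Fix $\tau\in(0,1]$, and set $t^+=\min(t+\tau,T)$ and $t^-=\max(t-\tau,0)$. Then
$$
\begin{aligned}
\alpha(t)&=P_{t^+-t}\,\alpha(t^+)+\int_t^{t^+}P_{s-t}\big(h_1-\ell(Y)\big)ds,\\
\beta(t)&=P_{t-t^-}\,\beta(t^-)+\int_{t^-}^tP_{t-s}\big(h_2-\ell(Y)\big)ds .
\end{aligned}
$$
When $t^-=0$, replace $\beta(0)$ by $\chi-\alpha(0)$, and expand $\alpha(0)$ by the first formula. This gives $Y=Y^\sharp+\mathcal JY$, where $\mathcal J$ collects the integrals containing $\ell(Y)$.

Each term of $Y^\sharp(t)$ contains a boundary datum, an integral of $h$, or $P_\tau$ applied to a value of $Y$, always at times within $2\tau$ of $t$. By Lemma 7.1, Step 2 and (2.3), $\|Y^\sharp(t)\|_X\le C_\tau\omega(t)$.

The operator $\mathcal J$ has norm at most $C\tau$ for both norms $\sup_t\|\cdot\|_2/\omega$ and $\sup_t\|\cdot\|_X/\omega$. Choose $\tau$ with $C\tau\le\frac12$. Then $Y=\sum_j\mathcal J^jY^\sharp$, and the estimate follows. ∎

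Set $\theta(t)=g(t)+g(t-T)=e^{-\sigma_1t}+e^{-\sigma_2(T-t)}$, and define
$$
[\alpha]=\sup_t\|\alpha(t)\|_\infty+\delta\int_0^T\|\alpha(t)\|_\infty dt,\qquad|||Y|||=\sup_t\frac{\|Y(t)\|_X}{\theta(t)}+[\alpha].
$$
The first equation of (2.1) is $-\partial_t\alpha+(L+\delta)\alpha=h_1-\frac12\Pi[V(\alpha+\beta)]$. Since $\|V\varphi\|_\infty\le C\|\varphi\|_X$ and $P_t$ is a contraction on $L^\infty$,

$$
[\alpha]\le C\Big(\|\alpha_T\|_\infty+\int_0^T\big(\|h_1\|_\infty+\|Y\|_X\big)dt\Big).\tag{2.5}
$$

By (2.3), $g(t-s)\theta(s)\le\theta(t)$. Also $\int_0^T\theta\le C$. Thus Proposition 2.1 and (2.5) give

$$
|||Y|||\le C\Big(\|\chi\|_X+\|\alpha_T\|_\infty+\int_0^T\Big(\frac{\|h\|_X}{\theta}+\|h_1\|_\infty\Big)dt\Big).\tag{2.6}
$$

## 3. Fixed point argument and existence of solutions

In the variables $\phi=e^{-v/2}$ and $\psi=(m/\bar m)e^{v/2}$, the equations (1.1) are equivalent to

$$
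\begin{gathered}
-\partial_t\phi+L\phi+k_0\phi=0,\qquad\partial_t\psi+L\psi+k_0\psi=0,\\
k_0=\tfrac12\big[f(x,\bar m\phi\psi)-f(x,\bar m)\big]+\delta\log\phi .
\end{gathered}\tag{3.1}
$$

For a solution, $k_0$ is bounded and $\phi,\psi$ are bounded in $L^2(\bar m)$. They therefore satisfy Duhamel's formula, also on $\mathbb R^n$. Indeed, the difference $e$ from the Duhamel expression solves the homogeneous equation with zero datum. In the appropriate time direction, $\frac d{dt}\langle\zeta^2e^2\rangle\le2\langle|D\zeta|^2e^2\rangle$ for every cutoff $\zeta$. Letting $\zeta\uparrow1$ gives $e=0$.

Define $Y=(\alpha,\beta)$ by $1+\alpha=\phi/\langle\phi\rangle$ and $1+\beta=\psi/\langle\psi\rangle$. Since $\langle\phi\psi\rangle=1$,

$$
\mu=\bar m\,\frac{\alpha+\beta+\Pi(\alpha\beta)}{1+\langle\alpha\beta\rangle}.\tag{3.2}
$$

The function $k=\frac12[f(x,\bar m+\mu)-f(x,\bar m)]+\delta\log(1+\alpha)$ differs from $k_0$ by a function of time. Hence
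$$
-\partial_t\alpha+L\alpha+\big(k-\langle k(1+\alpha)\rangle\big)(1+\alpha)=0,\qquad
\partial_t\beta+L\beta+\big(k-\langle k(1+\beta)\rangle\big)(1+\beta)=0 .
$$
Put $r=k-\delta\alpha-\frac12V(\alpha+\beta)$. Then $Y$ solves (2.1) with

$$
\begin{aligned}
h_1(Y)&=\langle k(1+\alpha)\rangle\alpha-\Pi(r+k\alpha),\\
h_2(Y)&=\langle k(1+\beta)\rangle\beta-\Pi(r+k\beta),\\
\chi&=z_0+G(Y(0)),\qquad G(Y)=\langle\alpha\beta\rangle z_0-\Pi(\alpha\beta),\\
\alpha_T&=e^{-v_T/2}/\langle e^{-v_T/2}\rangle-1 .
\end{aligned}\tag{3.3}
$$

In the next lemma we keep the factors $\delta$ explicit, because the corresponding terms must be absent when $\delta=0$.

**Lemma 3.1.** *Let $Y,Y'\in\mathcal H^2$ and $\|z_0\|_X\le1$. Put*
$$\rho=\max(\|Y\|_X,\|Y'\|_X),\quad\nu=\max(\|\alpha\|_\infty,\|\alpha'\|_\infty),\quad\hat\rho=\|Y-Y'\|_X,\quad\hat\nu=\|\alpha-\alpha'\|_\infty .$$
*If $\rho,\nu\le\frac14$, then*
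$$
\begin{aligned}
\|h(Y)-h(Y')\|_X&\le C\big[(\rho+\delta\nu)\hat\rho+\rho(\rho+\delta)\hat\nu\big],\\
\|h_1(Y)-h_1(Y')\|_\infty&\le C\big[(\rho+\nu)\hat\rho+(\rho+\delta\nu)\hat\nu\big],\\
\|G(Y)-G(Y')\|_X&\le C\big[(\rho+\nu)\hat\rho+\rho\hat\nu\big].
\end{aligned}
$$

*Proof.* A hat denotes the difference between the values at $Y$ and $Y'$. We use
$$\|\varphi_1\varphi_2\|_X\le\|\varphi_1\|_\infty\|\varphi_2\|_X,\qquad\|\bar m\varphi\|_\infty\le\|\varphi\|_X\le C\|\varphi\|_\infty .$$
These give the bound for $G$ at once. By (3.2), they also give
$$
\|\mu\|_\infty\le C\rho,\quad\|\hat\mu\|_\infty\le C(\hat\rho+\rho\hat\nu),\quad\|k\|_\infty\le C(\rho+\delta\nu),\quad\|\hat k\|_\infty\le C\big(\hat\rho+(\rho+\delta)\hat\nu\big).
$$
The required bounds for all terms of (3.3) containing $k$ follow by the product rule.

It remains to treat $r$. With $f_m$ evaluated at $(x,\bar m)$,
$$
2r=\big[f(x,\bar m+\mu)-f(x,\bar m)-f_m\mu\big]-f_m\langle\alpha\beta\rangle(\bar m+\mu)+f_m\bar m\alpha\beta+2\delta\big[\log(1+\alpha)-\alpha\big].
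$$
The increments of the first two terms are at most $C\rho(\hat\rho+\rho\hat\nu)$ in $L^\infty$, hence also in $X$. The increment of the third is at most $C\rho\hat\rho$ in $X$ and $C(\nu\hat\rho+\rho\hat\nu)$ in $L^\infty$. The increment of the last is pointwise at most $C\delta\nu|\hat\alpha|$. ∎

Taking $Y'=0$, we obtain

$$
\|h(Y)\|_X\le C\rho(\rho+\delta\nu),\quad\|h_1(Y)\|_\infty\le C(\rho+\nu)(\rho+\delta\nu),\quad\|G(Y)\|_X\le C(\rho+\nu)\rho .\tag{3.4}
$$

*Proof of Theorem 1.1(i).* **Step 1: contraction.** Work in the Banach space of $Y\in C([0,T];\mathcal H^2)$ with $|||Y|||<\infty$. Let $\mathcal TY$ solve (2.1) with the data (3.3).

On the ball of radius $M\le\frac18$ we have $\rho\le M\theta$, $\nu\le M$ and $\int_0^T(\rho+\delta\nu)\le CM$. Lemma 3.1 and (2.6) therefore give
$$
|||\mathcal T0|||\le Cd,\qquad|||\mathcal TY-\mathcal TY'|||\le CM\,|||Y-Y'||| .
$$
Fix $M$ with $CM\le\frac12$. For $\gamma$ small, $\mathcal T$ has a unique fixed point in the ball, and it satisfies $|||Y|||\le Cd$.

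**Step 2: recovering $(u,m)$.** Let $c$ solve $\dot c=\delta c+\langle k(1+\alpha)\rangle$ with $c(T)=\log\langle e^{-v_T/2}\rangle$. Set
$$\phi=e^c(1+\alpha),\qquad\psi=e^{-c}\,\frac{1+\beta}{1+\langle\alpha\beta\rangle}.$$
Then $\phi$ solves its equation in (3.1). The function $\psi$ solves its equation with potential $k_0+\lambda(t)$, for some function $\lambda$. Since $\langle\phi\psi\rangle\equiv1$ and $\frac d{dt}\langle\phi\psi\rangle=-\lambda\langle\phi\psi\rangle$, we have $\lambda=0$.

The functions $\phi,1/\phi,\psi$ are locally bounded. Local parabolic $L^p$ and Schauder estimates make them classical. Moreover $\psi\ge0$, because $\psi(0)\ge0$. Thus $u=\bar u-2\log\phi$ and $m=\bar m\phi\psi$ solve (1.1).

By (3.2), $\|z(t)\|_X\le Cd\,\theta(t)$. Since $|c|\le Cd$, also $\|v\|_\infty\le Cd$.

For the gradient, note that $Dv=-2D\alpha/(1+\alpha)$ and $\|h_1-\ell(Y)\|_X\le Cd\,\theta$. Apply Duhamel's formula on $[t,\min(t+1,T)]$, together with
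$$\|DP_s\varphi\|_2\le s^{-1/2}\|\varphi\|_2,\qquad\|DP_s\alpha_T\|_2\le\|D\alpha_T\|_2 .$$
This gives $\|Dv(t)\|_2\le Cd\,\theta(t)$. On $\mathbb T^n$, both semigroup bounds hold in $L^\infty$ up to a constant for $s\le1$, and the $X$-norm is equivalent to the sup norm.

**Step 3: uniqueness.** Take any solution with $\sup_t(\|z\|_X+\operatorname{osc}v)\le\varepsilon$. Its variables satisfy $\rho+\nu\le C\varepsilon$, where now $\rho=\|Y(t)\|_X$ and $\nu=\|\alpha(t)\|_\infty$. Proposition 2.1 and (3.4) give

$$
\rho(t)\le C\theta(t)\big(d+\varepsilon\rho(0)\big)+C\int_0^Tg(t-s)\,\rho(s)\,(\rho+\delta\nu)(s)\,ds .\tag{3.5}
$$

We have $g(t-s)\theta(s)^{1/2}\le g(t-s)^{1/2}\theta(t)^{1/2}$, and $g^{1/2}$ is integrable. So the finite number $M_1=\sup\rho/\theta^{1/2}$ satisfies $M_1\le Cd+C\varepsilon M_1$. Fix $\varepsilon$ small. Then $M_1\le Cd$, and $\int_0^T\rho\le Cd$.

Next, (2.5) and (3.4) give $[\alpha]\le Cd+C\varepsilon[\alpha]$. Hence $[\alpha]\le Cd$ and $\int_0^T(\rho+\delta\nu)\le Cd$. Returning to (3.5), we find $\sup\rho/\theta\le Cd+Cd\sup\rho/\theta$.

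For $\gamma$ small we conclude that $|||Y|||\le Cd\le M$. Thus $Y$ is the fixed point of Step 1. Reducing $\gamma$ once more, the solution of Step 2 itself satisfies the $\varepsilon$-bound. ∎

**Remark 3.2 (infinite horizon).** Take $u_T=\bar u$ and let $T\to\infty$. The bounds of Step 2 and local Schauder estimates give a solution on $[0,\infty)$ with $v$ bounded and $\|z(t)\|_X+\|Dv(t)\|_2\le Cd\,e^{-\sigma_1t}$.

## 4. Necessity of (S) and optimality of the rates

*Proof of Theorem 1.1(ii).* **Step 1: linearization.** Fix $T\ge T_0$ and $\varphi_1,\varphi_2\in C_c^\infty(\Omega)$. Consider the solutions given by (1.3) for the data $z_0=\epsilon\Pi\varphi_1$ and $v_T=\epsilon\varphi_2$.

The comparison principle for $\phi$ in (3.1) gives
$$\|v(t)\|_\infty\le\|v_T\|_\infty+\int_t^T\big(C\|\mu\|_\infty+\delta\|v\|_\infty\big)ds .$$
By Gronwall's lemma $\|v\|_\infty\le C_T\epsilon$, so $\rho+\nu\le C_T\epsilon$. By (3.2) and (3.4), the quantities $h(Y)$, $G(Y)$ and $z-\alpha-\beta$ are $O(\epsilon^2)$ in $X$.

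The energy estimate bounds $Y/\epsilon$ in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$. A weak limit as $\epsilon\to0$ solves (2.1) with $h=0$, $\chi=\Pi\varphi_1$ and $\alpha_T=-\frac12\Pi\varphi_2$. For this limit, $z=\alpha+\beta$ satisfies

$$
\|z(t)\|_2\le C_*\big(e^{-a_1t}+e^{-a_2(T-t)}\big),\tag{4.1}
$$

where $C_*$ depends on $\varphi_1,\varphi_2$ but not on $T$.

**Step 2: the forward rate.** Suppose that $\kappa<a_1^2+\delta a_1$. Choose $0<a<a'<a_1$ with $\kappa<a^2+\delta a$. Let $\mathsf E\ne0$ be the spectral projection of $\mathcal K$ on $[\kappa,a^2+\delta a]$.

Test (2.2) with $L^{-1/2}\psi$ and $L^{1/2}\psi$, for $\psi$ in the range of $\mathsf E$. We find that $\xi=\mathsf EL^{-1/2}z$ solves
$$\ddot\xi=\delta\dot\xi+\mathcal K\xi .$$
On the range of $\mathsf E$ this is an ordinary differential equation with bounded coefficients. Its characteristic roots solve $s^2-\delta s=\lambda$ with $\lambda\le a^2+\delta a$, so they have real part at least $-a$. Solving backward from a time $t\le T-1$ gives
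$$
\|\xi(0)\|_2\le Ce^{a't}\big(\|\xi(t)\|_2+\|\dot\xi(t)\|_2\big)\le Ce^{a't}\sup_{[t,t+1]}\|\xi\|_2 .
$$
Insert (4.1), let $T\to\infty$, and then let $t\to\infty$. We obtain $\mathsf EL^{-1/2}\Pi\varphi_1=0$ for every $\varphi_1$. These vectors $L^{-1/2}\Pi\varphi_1$ are dense in $\mathcal H$, so $\mathsf E=0$, a contradiction.

Therefore $\kappa\ge a_1^2+\delta a_1>0$. This gives (S) and $a_1\le\sigma_1$.

**Step 3: the backward rate.** The construction of Section 2 now applies. Take $\varphi_1=0$. As $T\to\infty$, (2.4) shows that $p\to0$ uniformly and
$$q(T)\to q_*=2(I+\Gamma)^{-1}(U^*)^{-1}\alpha_T .$$
Evaluating (4.1) at time $T-t$ gives $\|E_2(t)q_*\|_2\le C_*'e^{-a_2t}$ for all $t\ge0$.

By the spectral theorem, the spectral measure of $q_*$ for $R+\delta/2$ is supported in $[a_2,\infty)$. As $\varphi_2$ varies, the vectors $q_*$ are dense in $\mathcal H$. Hence $a_2\le\min\operatorname{spec}(R+\delta/2)=\sigma_2$. ∎

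## 5. General Hamiltonians

In this section $\Omega=\mathbb T^n$ and $Y=(\mu,v)\in E$. We subtract from $v$ its spatial mean, which can be recovered afterwards from a scalar linear ODE.

Let $\mathsf b(Y)$ and $\mathsf h(Y)$ be the increments of $mH_p$ and $H$ between $(D\bar u,\bar m)$ and $(D\bar u+Dv,\bar m+\mu)$, with the spatial mean removed from $\mathsf h$. Let $\mathsf b',\mathsf h'$ be their derivatives at $0$. Fix $\Lambda>\max(a_1,a_2)$. System (1.4) reads
$$
\partial_t\mu-\Delta\mu+\Lambda\mu=\operatorname{div}\mathsf b(Y)+\Lambda\mu,\qquad-\partial_tv-\Delta v+\Lambda v=(\Lambda-\delta)v-\mathsf h(Y).
$$
Define
$$
K(t)Y=\begin{cases}\big(e^{t(\Delta-\Lambda)}[\operatorname{div}\mathsf b'Y+\Lambda\mu],\ 0\big),&t>0,\\[2pt]
\big(0,\ e^{|t|(\Delta-\Lambda)}[(\Lambda-\delta)v-\mathsf h'Y]\big),&t<0 .\end{cases}
$$
For $t\neq0$ these operators are compact on $E$ and norm-continuous in $t$. They satisfy $\|K(t)\|\le C(1+|t|^{-1/2})e^{-\Lambda|t|}$.

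Let $W_TY(t)=\int_0^TK(t-s)Y(s)\,ds$. With $\mu_0=m_0-\bar m$, Duhamel's formula turns (1.4) into

$$
(I-W_T)Y=Y^0+\mathcal N(Y),\qquad Y^0(t)=\big(e^{t(\Delta-\Lambda)}\mu_0,\ e^{(T-t)(\Delta-\Lambda)}v_T\big).\tag{5.1}
$$

The linearized problem is (5.1) without $\mathcal N$.

Put $\theta_a(t)=e^{-a_1t}+e^{-a_2(T-t)}$ and $\|Y\|_a=\sup_t\|Y(t)\|/\theta_a(t)$. The remainders $\mathsf b-\mathsf b'$ and $\mathsf h-\mathsf h'$ are quadratic, and $\theta_a(s)\le e^{\max(a_1,a_2)|t-s|}\theta_a(t)$. Hence $\|Y^0\|_a\le Cd$, and for $\sup\|Y\|,\sup\|Y'\|\le1$,

$$
\|\mathcal N(Y)-\mathcal N(Y')\|_a\le C\big(\sup\|Y\|+\sup\|Y'\|\big)\|Y-Y'\|_a .\tag{5.2}
$$

**Lemma 5.1.**

*(a) If $\|Z_j(t)\|\le Ce^{a|t|}$ on $\mathbb R$, with $a<\Lambda$, then $K*Z_j$ has a locally uniformly convergent subsequence.*

*(b) Every vertical strip of finite width contains only finitely many points of $\Sigma$.*

*(c) Suppose that $\Sigma$ misses the strip $-a_1\le\operatorname{Re}s\le a_2$. If $Z=K*Z$ and $\|Z(t)\|\le C(e^{-a_1t}+e^{a_2t})$, then $Z=0$.*

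*Proof.* (a) The kernel $K$ is a limit, in $L^1(e^{a|t|}dt)$, of compactly supported step functions whose values are compact operators. For such kernels the claim follows from the Arzelà–Ascoli theorem.

(b) On $|\operatorname{Re}s|<\Lambda$, the transform $\hat K(s)=\int e^{-st}K(t)\,dt$ is holomorphic and takes compact values. There, $s\in\Sigma$ exactly when $I-\hat K(s)$ is not invertible. By the Riemann–Lebesgue lemma, $\hat K(s)\to0$ as $|\operatorname{Im}s|\to\infty$, uniformly on closed substrips. The analytic Fredholm theorem gives the claim, since $\Lambda$ may be taken arbitrarily large.

(c) By (b) and its proof, $(I-\hat K)^{-1}$ is holomorphic and bounded on a strip $-a_1-\epsilon\le\operatorname{Re}s\le a_2+\epsilon$. For $\varphi\in C_c^\infty(\mathbb R)$, set
$$
\mathcal R(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}e^{st}\hat\varphi(s)\big(I-\hat K(s)\big)^{-1}ds .
$$
The integral does not depend on the line chosen in this strip. Therefore $\|\mathcal R(t)\|\le C\min\{e^{-(a_1+\epsilon)t},e^{(a_2+\epsilon)t}\}$. Taking Fourier transforms shows that $\mathcal R-\mathcal R*K=\varphi I$. By Fubini's theorem, $\varphi*Z=\mathcal R*(Z-K*Z)=0$. Since $\varphi$ is arbitrary, $Z=0$. ∎

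By (a), $W_T$ is compact on $C([0,T];E)$. So $I-W_T$ is injective if and only if it is surjective.

*Proof of Theorem 1.2(i).* **Step 1: uniform invertibility.** We claim that $\|Y\|_a\le C\|(I-W_T)Y\|_a$ for all large $T$. Otherwise there are $T_j\to\infty$ and $Y_j$ with $\|Y_j\|_a=1$ and $\|(I-W_{T_j})Y_j\|_a\to0$.

Let $t_j$ be a time at which the norm of $Y_j$ is attained. Define $Z_j(t)=Y_j(t_j+t)/\theta_a(t_j)$ on $I_j=[-t_j,T_j-t_j]$, and extend it by zero. Then
$$
\|Z_j(0)\|=1,\qquad\|Z_j(t)\|\le\frac{\theta_a(t_j+t)}{\theta_a(t_j)}\le e^{-a_1t}+e^{a_2t}\quad\text{on }I_j .
$$
Moreover $Z_j-K*Z_j\to0$ locally uniformly on $I_j$.

Along a subsequence, $I_j$ converges to a line or a half-line $I$, and $K*Z_j\to Z$ by Lemma 5.1(a). Dominated convergence gives $Z=K*(\mathbf 1_IZ)$, and $\|Z(0)\|=1$. There are three cases.

- If $I=\mathbb R$, then $Z=0$ by Lemma 5.1(c) and (N1).
- If $I=[-t_*,\infty)$, the ratio above tends to $e^{-a_1t}$. So $Z$ is a bounded solution of (1.5) on $I$ with $\mu(-t_*)=0$. It vanishes by (N2).
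- If $I=(-\infty,t_*]$, the ratio tends to $e^{a_2t}$. So $Z$ is a bounded solution on $I$ with $v(t_*)=0$. It vanishes by (N3).

Each case is a contradiction, which proves the claim.

Under the additional hypothesis in (i), bounded sequences $T_j$ are excluded in the same way. Then $I$ is either a point or a compact interval on which $Z$ has zero boundary data.

**Step 2: the nonlinear problem.** By Step 1 and the Fredholm alternative, $(I-W_T)^{-1}$ is bounded for $\|\cdot\|_a$, uniformly in $T$. By (5.2), for $d$ small the map $Y\mapsto(I-W_T)^{-1}(Y^0+\mathcal N(Y))$ is a contraction of a ball of radius $Cd$. This gives a solution of (5.1) with the required bound.

If two solutions satisfy $\sup\|Y\|,\sup\|Y'\|\le\varepsilon$, then $\|Y-Y'\|_a\le C\varepsilon\|Y-Y'\|_a$. They coincide when $\varepsilon$ is small.

Finally, the solution is classical. Bounded right sides make $\mu$ and $Dv$ Hölder continuous. Schauder theory then gives Hölder continuity of $D^2v$, then of $D\mu$, then of $D^2\mu$. Positivity of $m$ follows from the smallness of $\mu$. ∎

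*Proof of Theorem 1.2(ii).* **Step 1: solvability of the linear problem.** Fix $T\ge T_0$ and smooth $(\mu_0,v_T)\in E$. Let $Y_\epsilon$ be the turnpike solution with data $\epsilon(\mu_0,v_T)$.

The family $Y_\epsilon/\epsilon$ is bounded. By (5.1), (5.2) and the compactness of $W_T$, it converges along a subsequence. The limit satisfies

$$
(I-W_T)Y=Y^0,\qquad\|Y\|_a\le C\big(\|\mu_0\|_\infty+\|Dv_T\|_\infty\big),\tag{5.3}
$$

with $C$ independent of $T$. By density and compactness, such a $Y$ exists for all data in $E$.

**Step 2: uniqueness for the linear problem.** We show that $I-W_T$ is onto. By Lemma 5.1(b), we can choose $\tau>T$ such that no number $(2j+1)\pi i/\tau$, $j\in\mathbb Z$, lies in $\Sigma$.

Consider continuous functions with $Z(t+\tau)=-Z(t)$. On this space, convolution with $K$ is compact. The operator $I-K*$ is injective there, as one sees by taking Fourier coefficients. Hence it is invertible.

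Given $\Psi\in C([0,T];E)$, extend it to such an antiperiodic function and solve $Z-K*Z=\Psi$. On $[0,T]$,
$$
(I-W_T)Z(t)=\Psi(t)+\int_{\mathbb R\setminus[0,T]}K(t-s)Z(s)\,ds .
$$
By the semigroup property, the last term has the form $Y^0$ for some data in $E$. By Step 1 it lies in the range of $I-W_T$, and therefore so does $\Psi$.

Thus $I-W_T$ is onto, hence injective. Consequently (5.3) holds for every solution of (1.5). On any interval $[t_1,t_2]$ of length at least $T_0$,

$$
\|Y(t)\|\le C\big(\|\mu(t_1)\|_\infty+\|Dv(t_2)\|_\infty\big)\big(e^{-a_1(t-t_1)}+e^{-a_2(t_2-t)}\big).\tag{5.4}
$$

**Step 3: conclusion.** For a bounded solution on $\mathbb R$, let $t_1\to-\infty$ and $t_2\to\infty$ in (5.4). The solution vanishes, which proves (N1).

For a bounded solution on $[0,\infty)$, letting $t_2\to\infty$ gives $\|Y(t)\|\le C'e^{-a_1t}$. Applied to the real and imaginary parts of $e^{st}Y_0$, this shows $a_1\le\sigma_-$. If also $\mu(0)=0$, apply (5.4) again. Since $\|Dv(t_2)\|_\infty\to0$, we get $Y=0$, which is (N2).

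The same argument on $(-\infty,0]$ gives $a_2\le\sigma_+$ and (N3). ∎

## 6. Global turnpike for minimizers

The rewriting of the cost used in Step 2 below is classical for Schrödinger bridges [7]. The same variables underlie the Lyapunov functional of [14].

*Proof of Theorem 1.3.* **Step 1: compactness.** The functions $\phi=e^{-u/2}$ and $\psi=me^{u/2}$ solve a backward and a forward heat equation with the bounded potential $f/2$.

The heat kernel of $\mathbb T^n$ at time $1$ is bounded above and below by positive constants. Using the data near the endpoints, we get $\sup\phi(t)\le C\inf\phi(t)$, and then the same inequality for $\psi$, uniformly in $t$ and $T$. Since $\int\phi\psi=1$, it follows that $C^{-1}\le m\le C$.

Parabolic estimates on unit time intervals now show that $Z(t)=(m(t),Du(t))$ stays in a compact subset of $C^1\times C^0$ and is equicontinuous, uniformly in $T$. Let $|\cdot|$ be the norm of $C^1\times C^0$, and put $Z_i=(\bar m_i,-D\log\bar m_i)$.

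**Step 2: the action.** For a positive path $m$ with control $w$, put $\mathsf v=w-D\log m$. Then $\partial_tm+\operatorname{div}(m\mathsf v)=0$. Expanding the square gives
$$
\int_{t_1}^{t_2}\!\!\int\Big(\tfrac12m|w|^2+F\Big)=\mathcal A(t_1,t_2)+(t_2-t_1)\min\mathcal E+\Big[\int m\log m\Big]_{t_1}^{t_2},
$$
where
$$
\mathcal A(t_1,t_2)=\int_{t_1}^{t_2}\mathcal D\,dt,\qquad\mathcal D=\int\tfrac12m|\mathsf v|^2+\mathcal E(m)-\min\mathcal E .
$$
So our path minimizes $\mathcal A(t_1,t_2)$ among paths with the same endpoints. Along it, $\mathsf v=-Du-D\log m$. Hence $\mathcal D$ is a continuous nonnegative function of $Z$, vanishing only at the points $Z_i$.

Let $t_2-t_1\ge2$. Consider the path that moves linearly from $m(t_1)$ to $\bar m_i$ in unit time, rests there, and moves linearly to $m(t_2)$ in the last unit of time. Take $m\mathsf v=D(-\Delta)^{-1}\partial_tm$. Since $\mathcal E$ is Lipschitz in $C^1$ on the densities involved, comparison with this path gives

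$$
\mathcal A(t_1,t_2)\le C_1\big(|Z(t_1)-Z_i|+|Z(t_2)-Z_i|\big).\tag{6.1}
$$

In particular, $\mathcal A(0,T)\le C$ for $T\ge2$.

**Step 3: reduction to the local theorem.** Fix $\epsilon$ so small that the closed $\epsilon$-balls around the $Z_i$ are disjoint. We also require that Theorem 1.1(i) apply to every solution that remains in one of these balls, after a function of time is subtracted from $u$.

By compactness and equicontinuity, there is $c_\epsilon>0$ with the following property. If $t_2-t_1\ge2$ and $Z$ leaves the union of the balls at some time in $[t_1,t_2]$, then $\mathcal A(t_1,t_2)\ge c_\epsilon$.

Choose $\epsilon'<\epsilon$ with $2C_1\epsilon'<c_\epsilon$. Let $I_i$ be the convex hull of the set of times at which $|Z(t)-Z_i|\le\epsilon'$. Call $I_i$ *long* if its length is at least $2$. By (6.1) and continuity, $Z$ remains in the $\epsilon$-ball around $Z_i$ throughout a long $I_i$. In particular, the long intervals are disjoint.

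Outside $\bigcup_iI_i$, the function $\mathcal D$ is bounded below by a positive constant. Since $\mathcal A(0,T)\le C$, the long intervals cover $[0,T]$ up to a set whose measure is bounded independently of $T$.

Apply Theorem 1.1(i) on each long interval. Then enlarge these intervals, by bounded amounts, to a partition of $[0,T]$. This changes only the constant, because $Z$ is bounded. If there is no long interval, then $T$ is bounded and the estimate is immediate. ∎

## 7. Appendix

**Lemma 7.1.** *Under (A), $\bar m$ is bounded, and for $0<t\le1$,*
$$\|P_t\varphi\|_X\le C\|\varphi\|_X,\qquad\|P_t\varphi\|_X\le C_t\|\varphi\|_2 .$$

*Proof.* Since $P_t$ is a contraction on $L^2(\bar m)$, only $\|\bar mP_t\varphi\|_\infty$ needs to be estimated. The function $\varrho=\bar mP_t\varphi$ solves $\partial_t\varrho=\Delta\varrho+\operatorname{div}(\varrho D\bar u)$.

Suppose first that $D\bar u$ is bounded. By [2], for $t\le1$ the fundamental solution is at most $Ct^{-n/2}e^{-|x-y|^2/(Ct)}$, periodized in the case of the torus. Therefore
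$$\|\varrho(t)\|_\infty\le C\|\bar m\varphi\|_\infty,\qquad\|\varrho(t)\|_\infty\le Ct^{-n/2}\|\bar m\varphi\|_{L^1}\le Ct^{-n/2}\|\varphi\|_2 .$$
Taking $\varphi=1$ in the second bound shows that $\bar m$ is bounded.

Suppose instead that $\Omega=\mathbb R^n$ and $\Delta\bar u\le c$, with $c\ge0$. We may take $\varphi\ge0$. Then $P_t\varphi$ is the increasing limit of the solutions of the Dirichlet problems on large balls, and we apply the maximum principle to these.

The equation for $\varrho$ has zeroth-order coefficient $\Delta\bar u$, so $\|\varrho(t)\|_\infty\le e^{ct}\|\bar m\varphi\|_\infty$. The function $\sqrt{\bar m}\,P_t\varphi$ solves the heat equation with potential $\frac14|D\bar u|^2-\frac12\Delta\bar u\ge-\frac c2$. Hence
$$\sqrt{\bar m}\,P_t\varphi\le e^{ct/2}e^{t\Delta}\big(\sqrt{\bar m}\,\varphi\big)\le Ct^{-n/4}\|\varphi\|_2 .$$
Taking $\varphi=1$ shows that $\bar m$ is bounded. Multiplying by $\sqrt{\bar m}$ gives the second estimate. ∎
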